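# Hotelling–Downs competition on a line is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hotelling–Downs game, $m$ identical candidates choose points on a line and every voter supports the nearest one. Bhaskar and Pyne asked whether equilibria of this game can be computed efficiently, and gave a pseudopolynomial algorithm and an approximation scheme. We show that the answer is no unless P = NP. Deciding whether a pure equilibrium exists is NP-complete for a finite set of unweighted voters, and it remains hard with a constant multiplicative gap. It is also NP-complete for a continuum of voters with a step density, even one arbitrarily close to uniform. For every fixed number of candidates, both problems can be solved exactly in polynomial time.

## 1. Introduction

The voters form a measure $\mu$ of total mass $W$ on a compact interval $I$. Each of $m$ candidates picks a point of $I$. Each voter divides her vote equally among the nearest candidates, and a candidate's payoff is the mass of votes she receives [1, 2].

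A candidate's *regret* is the supremum of what she can gain by moving. A profile is an *$\varepsilon$-equilibrium* if every regret is at most $\varepsilon W$, and an *equilibrium* if every regret is zero. By default, candidates may share a position. The *exclusive convention* forbids sharing, both in profiles and in deviations.

A *finite electorate* is given by rational positions and weights. A *step density* is given by rational breakpoints and values. The number $m$ is written in unary.

### Previous results

For uniform voters, an equilibrium exists exactly when $m\ne3$ [3]. For other distributions it often fails to exist [3, 4], even arbitrarily close to the uniform one [5].

The best known general algorithms are due to Bhaskar and Pyne [6]:

- If candidates must choose from a common, explicitly listed finite set, existence can be decided in polynomial time.
- If voters are at integers in $[0,R]$ and candidates are unrestricted, existence can be decided in time polynomial in $m$, $R$ and the number of voter positions. This is exponential in the bit length of $R$.
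- For a density on $[0,R]$ bounded by $M$, a $4\varepsilon$-equilibrium can be found in time $\mathrm{poly}(m,R,M/\varepsilon)$ whenever an $\varepsilon$-equilibrium exists.

Placing the candidates at quantiles gives a $1/(m+1)$-equilibrium [6, 7]. A finite electorate has an efficiently computable equilibrium when $m\ge 2/p_0$, where $p_0$ is the smallest share of the vote at any voter position [8].

Hardness was known for richer games, in which the line is replaced by an arbitrary graph [9] or each party has its own list of permitted positions [10, 11]. To our knowledge, no hardness result was known for the basic game.

### New results

**Theorem 1 (finite electorates).** Under either convention, deciding whether a finite electorate has an equilibrium is NP-complete. Even for unweighted voters at integer positions, with at most five at any position, it is NP-hard to distinguish the following cases:

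- An equilibrium exists.
- There is no $\frac1{30m}$-equilibrium, and in every profile some candidate can increase her payoff by more than 1%.

**Theorem 2 (a continuum of voters).** Deciding whether a step density has an equilibrium is NP-complete. For every fixed $\eta>0$, it remains so when the density takes only two positive values, their ratio is at most $1+\eta$, and all numerators and denominators in the input are polynomially bounded. The problem is also NP-hard for continuous piecewise-linear densities, and for $C^k$ piecewise-polynomial densities for each fixed $k$, again arbitrarily close to uniform.

**Theorem 3.**

(a) For fixed $m$, and for both finite electorates and step densities, one can find an equilibrium or decide that none exists in time polynomial in the input length.

(b) Unless P = NP, no algorithm for step densities runs in time polynomial in the input length and $\log(1/\varepsilon)$ and finds a $4\varepsilon$-equilibrium whenever an $\varepsilon$-equilibrium exists. This holds under either convention, and for the nearly uniform step densities of Theorem 2.

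Thus, unless P = NP, neither the dependence on $R$ nor the dependence on $1/\varepsilon$ in [6] can be made polylogarithmic. For finite electorates, the quantile guarantee is within a constant factor of the best achievable in polynomial time, even if an exact equilibrium is promised. Unless NP = coNP, no existence criterion can supply polynomially checkable certificates of non-existence.

### Idea of the proof

If $b$ is the boundary between two neighbouring candidates and the left one is at $s$, then the right one is at the reflection $2b-s$. Suppose there are votes just outside a candidate's left boundary. She will move left to take them unless she has votes just inside her right boundary. Her right neighbour then faces the same temptation. This forces every boundary onto a prescribed set of points, and the last position becomes an alternating sum of the chosen points. We arrange the points so that this sum encodes a subset sum.

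Reflections in voter positions, and the split between local moves and entry, also underlie the algorithms of [6]. The use of prime denominators in Lemma 4 is due to Wojtczak [12].

## 2. Elementary facts

The *cell* of an occupied point is the closed interval of points for which it is a nearest occupied point. An *entrant* is a hypothetical extra candidate at an unoccupied point.

**Windows.** Let $a<c$ be consecutive positions of the other candidates. A candidate at $z\in(a,c)$ wins the open interval $\big(\frac{a+z}2,\frac{z+c}2\big)$, called her *window*, and at most half of any atom at its endpoints. The window has length $(c-a)/2$. By moving, she can slide it to any place where its closure lies in $(a,c)$.

In a finite electorate, her best payoff in $(a,c)$ is therefore the largest weight of a set of voters in $(a,c)$ with diameter strictly less than $(c-a)/2$. Indeed, any such set fits in a window. Conversely, her payoff is at most the average weight of the two half-open versions of her window, and each of these contains such a set.

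**Entry.** A candidate who moves to an unoccupied point gets at least what an entrant would get there.

**Checking an equilibrium.** Suppose all positions are distinct, or $\mu$ has no atoms. It then suffices to check three conditions:

1. No entrant gets more than the lowest payoff.
2. No candidate who is alone at her position gains by moving between her neighbours.
3. Nobody gains by joining another candidate.

A joiner gets at most half the mass of the joined point's cell, computed without her. If the point itself carries no mass, she can approach the mass of the cell's heavier side by standing next to it. So condition 3 needs checking only at atoms.

## 3. A lattice that encodes a subset sum

### The source problem

An instance consists of an even $N\ge100$ and rationals $a_1,\dots,a_N$ with
$$\sum_j|a_j|\le\gamma/2,\qquad\text{where }\gamma=\frac1{10^4N}.$$
A *solution* is a set $J\subseteq\{1,\dots,N\}$ with $|J|=N/2$ and $\sum_{j\in J}a_j=0$.

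**Lemma 4.** Deciding whether a solution exists is NP-hard, even when all numerators and denominators are polynomially bounded in $N$.

*Proof.* We reduce from Exact Cover by 3-Sets [13]: given $t$ triples on $3q$ elements, do some $q$ of them partition the elements? By adding disjoint triples on new elements, we may assume $4q\ge t$ and $q\ge13$.

Give the elements distinct primes $\pi_e>t$. Create the following $N=8q$ numbers:

- $-1/\pi_e$ for each element $e$;
- $\sum_{e\in S}1/\pi_e$ for each triple $S$;
- $4q-t$ dummy numbers $1/\pi$, each with a fresh prime $\pi$.

The primes can be chosen polynomially bounded. The sum of any selection has the form $\sum_\pi c_\pi/\pi$ with integers $|c_\pi|<\pi$. It vanishes only if every $c_\pi$ does, as one sees by clearing denominators and reducing modulo $\pi$.

So the zero-sum selections are exactly those consisting of some $k$ disjoint triples and their $3k$ elements. Such a selection has size $N/2$ exactly when the triples form an exact cover. Finally, multiply all the numbers by $\gamma/(3N)$. ∎

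### The lattice

Put $n=12N$. For $-2\le k\le n+2$ let $p_k=k$, with the following exceptions in each block $j=1,\dots,N$:
$$
p_k=\begin{cases}k-\gamma-a_j&\text{if }k-12(j-1)\in\{2,3,4\},\\ k+\gamma&\text{if }k-12(j-1)\in\{8,9,10\}.\end{cases}
$$
Write $g_k=p_k-p_{k-1}$. For $1\le k\le n$,
$$
g_k\le1-\gamma/2\ \text{ if }k\equiv2,11,\qquad g_k\ge1+\gamma/2\ \text{ if }k\equiv5,8\pmod{12}.\tag{1}
$$
Every other $g_k$ equals 1.

We have $\sum_k|p_k-k|<0.001$, which gives the following bound. Here a *half-integer* is an element of $\mathbb Z+\frac12$.

> **Drift bound.** Start at a half-integer and reflect successively in distinct points $p_k$. The result is within $0.002$ of the half-integer obtained by reflecting in the corresponding integers $k$.

We write $x\approx y$ for $|x-y|<0.003$.

### Walks

A *walk* is a sequence of integers $0=k_0<k_1<\dots<k_r=n$, called *cuts*, together with radii $\rho_i\in\{\frac12,\frac32\}$ such that
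$$\rho_0=\rho_r=\tfrac32,\qquad k_i-k_{i-1}=\rho_{i-1}+\rho_i\ge2.$$
A cut is *wide* if its radius is $3/2$, and *narrow* otherwise. From a wide cut $k$, a walk goes either directly to the wide cut $k+3$, or through the narrow cut $k+2$ to the wide cut $k+4$.

The *positions* of a walk are
$$s_0=-\tfrac32,\qquad s_{i+1}=2p_{k_i}-s_i\quad(0\le i\le r).$$
By the drift bound, $s_i\approx k_i-\rho_i$ and $s_{i+1}\approx k_i+\rho_i$.

A walk is *stable* if every two consecutive cuts $k<k'$ satisfy:

- **(S1)** if $k$ is wide, then $g_{k'}\le g_k$;
- **(S2)** if $k'$ is wide, then $g_{k+1}\le g_{k'+1}$.

To see what this means, take $k=k_{i-1}$ and $k'=k_i$. A candidate at $s_i$ has window $(p_k,p_{k'})$. The lattice points between her neighbours are $p_k,\dots,p_{k'}$, together with $p_{k-1}$ if $k$ is wide and $p_{k'+1}$ if $k'$ is wide. Conditions (S1) and (S2) say exactly that
$$
\text{any $k'-k+1$ of these points have diameter at least }p_{k'}-p_k.\tag{2}
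$$
If one condition fails by $\delta$, then some $k'-k+1$ consecutive points among them have diameter $p_{k'}-p_k-\delta$.

There are two natural ways to cross a block. With indices relative to the start of the block, they are:

| Route | Cuts | Approximate positions |
|---|---|---|
| A | 0, 3, 6, 9, 12 | 1.5, 4.5, 7.5, 10.5 |
| B | 0, 2, 4, 6, 8, 10, 12 | 1.5, 2.5, 5.5, 6.5, 9.5, 10.5 |

For $J\subseteq\{1,\dots,N\}$, the *$J$-walk* takes route A in the blocks of $J$ and route B in the others.

**Lemma 5.**

(a) The $J$-walk is stable, and satisfies
$$r=6N-2|J|,\qquad s_{r+1}=n+\tfrac32+2\sum_{j\in J}a_j.$$

(b) Every other walk violates (S1) or (S2) by at least $\gamma/2$, in a comparison between two $g$'s with indices in $[1,n]$.

*Proof.* For a step between consecutive wide cuts, stability requires
$$
\begin{aligned}
k\to k+3:&\quad g_{k+3}\le g_k\ \text{ and }\ g_{k+1}\le g_{k+4},\\
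k\to k+4:&\quad g_{k+2}\le g_k\ \text{ and }\ g_{k+3}\le g_{k+5}.
\end{aligned}
$$
All indices below are relative to the start of block $j$.

(a) Route A compares only values equal to 1. Route B requires
$$g_2\le g_0,\quad g_3\le g_5,\quad g_6\le g_4,\quad g_7\le g_9,\quad g_{10}\le g_8,\quad g_{11}\le g_{13},$$
and these hold by (1).

The four reflections of route A compose to a translation by
$$2(p_6-p_3)+2(p_{12}-p_9)=12+2a_j.$$
The six reflections of route B compose to a translation by
$$2(p_4-p_2)+2(p_8-p_6)+2(p_{12}-p_{10})=12.$$
Since $s_1=3/2$, both formulas follow.

(b) By (1), each step in the following table is a violation of the stated kind. A step that passes 12 can occur only when there is a next block, so the indices are in range.

| Step | 3→7 | 6→10 | 9→13 | 7→10 | 11→15 | 14→17 | 14→18 |
|---|---|---|---|---|---|---|---|
| Violation | $g_5>g_3$ | $g_8>g_6$ | $g_{12}>g_{14}$ | $g_8>g_{11}$ | $g_{13}>g_{11}$ | $g_{17}>g_{14}$ | $g_{16}>g_{14}$ |

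A walk that avoids these steps has no wide cut at 14, since it could not continue from there. It therefore has none at 11, and hence none at 7. From a wide cut at 0, it must follow $0\to3\to6\to9\to12$ or $0\to4\to8\to12$. Induction over the blocks shows that it is a $J$-walk. ∎

## 4. Hardness for finite electorates

Let $\Lambda$ be the product of the denominators of the $a_j$, and put $\nu=\gamma/(10\Lambda)$. The electorate consists of:

- a voter of weight 1 at $v_k=p_k-\nu$ for each $k\in\{-2\}\cup\{0,\dots,n\}$;
- four *pins* of weight $5/2$, at
$$P=-\tfrac52,\qquad Q=-\tfrac32,\qquad Z=n+\tfrac32,\qquad Z'=Z+\nu.$$

Take $I=[P,Z']$ and $m=5N+4$. Then $W=12N+12$, so $W/m<2.41$.

**Proposition 6.** If $J$ is a solution, there is a profile with distinct positions from which no deviation is profitable, including deviations to occupied points.

*Proof.* By Lemma 5, the $J$-walk has $r=5N$, $s_0=Q$ and $s_{r+1}=Z$. Place the candidates at $P,s_0,\dots,s_{r+1},Z'$. The payoffs are $7/2$ at $P$ and $Q$, $5/2$ at $Z$ and $Z'$, and $k_i-k_{i-1}\in\{2,3\}$ at $s_i$ for $1\le i\le r$.

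*Entry.* An open interval between consecutive candidates contains no pin and at most three unit voters. Its windows are shorter than $1.51$, while any three unit voters have diameter greater than $1.99$. So an entrant gets at most 2.

*Moves between neighbours.*

- The candidates at $s_1,\dots,s_r$ cannot gain, by (2).
- Those at $P$ and $Z'$ already have every vote available to them.
- The candidate at $Q$ has a window of length 2, and the voters between her neighbours are $v_{-2},Q,v_0,v_1$. A subset of diameter less than 2 weighs at most $7/2$.
- The candidate at $Z$ has a window of length $3/2+\nu/2<Z-v_n$, and the voters between her neighbours are $v_{n-1},v_n,Z$. She gets at most $5/2$.

*Joining a pin.* Let the mover have payoff $u$. It suffices to show that, after her removal, the pin's cell weighs at most $2u$.

- If she was not adjacent to the pin, the cell weighs at most $7/2$.
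- If she was at the adjacent pin, the cell lies in the union of two old cells, each of weight $u$.
- If she moves from $s_1$ to $Q$, the cell is $[-2,\ p_{k_1}-\frac32]$. If she moves from $s_r$ to $Z$, it is $[p_{k_{r-1}}+\frac32,\ Z+\frac\nu2]$. In both cases it contains the pin and $u-1$ unit voters, so it weighs $u+\frac32\le2u$. ∎

**Proposition 7.** Suppose that in some profile, possibly with shared positions, nobody can gain more than $1/12$ by moving to an unoccupied point. Then a solution exists.

*Proof.*

**Step 1: bounds on entry and payoffs.** Some candidate gets less than $2.41$. Hence every entrant gets less than $2.41+\frac1{12}<\frac52$. In particular, all four pins are occupied, and no entrant wins three unit voters.

At most $5N$ candidates lie in $[v_0,v_n]$. So this interval has an open subinterval without candidates, of length at least $12N/(5N+1)>2.3$. That subinterval contains two consecutive unit voters, less than $1.01$ apart, and an entrant can win both. Therefore
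$$\text{every candidate gets at least }2-\tfrac1{12}>\tfrac74.\tag{3}$$

**Step 2: the ends.** The candidates strictly left of $Q$ share at most $7/2$ votes. Those strictly right of $Z$ share at most $5/2$. By (3), each group has just one member, at $P$ and at $Z'$ respectively.

Now consider the candidates in $[Q,Q+0.1]$. They get no share of $v_{-2}$, which is closer to $P$. If they had a share of $v_1$ or of a later voter, then $(-1.4,\,3.3)$ would contain no candidate, and an entrant could win $v_0,v_1,v_2$. So they share at most $7/2$ votes. By (3) there is just one of them, at $Q$.

**Step 3: every boundary is just to the right of a voter.** List the occupied points from $P$ to $Z$ as
$$x_{-1}=P<x_0=Q<x_1<\dots<x_{r+1}=Z,$$
and put $b_i=(x_i+x_{i+1})/2$. We show by induction, for $-1\le i\le r$, that $x_i$ holds a single candidate and that
$$v_{k_i}<b_i\le v_{k_i}+\nu=p_{k_i}\tag{4}$$
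for increasing indices $k_i$. This holds for $i=-1$, with $k_{-1}=-2$.

Let $0\le i\le r$. The point $x_i$ is obtained from $P$ by reflecting in $b_{-1},\dots,b_{i-1}$. It is therefore within $0.002+2(n+2)\nu<0.003$ of a half-integer. In particular, $x_i-b_{i-1}>0.4$.

Suppose $x_i$ holds several candidates. By Step 2, $Q+0.1<x_i<Z$, so there is no voter in $[x_i-2\nu,x_i]$. Let $L$ and $R$ be the weights of $[b_{i-1},x_i]$ and $[x_i,b_i]$. Each candidate at $x_i$ gets at most $(L+R)/2$. Moving just to the right yields at least $R$. Moving to $x_i-3\nu$ yields at least $L+1$, because it also wins $v_{k_{i-1}}$. One of these moves gains at least $1/2$, a contradiction.

So the candidate at $x_i$ is alone. Let her slide her window left by slightly more than $\nu$. She gains all of $v_{k_{i-1}}$, and loses only her share of the voters in $[b_i-\nu,b_i]$. By Step 2 this interval lies in $(Q,Z)$, so it contains at most one voter, of weight 1. If it contains none, or the voter is at $b_i$, she gains at least $1/2$. Hence there is a unit voter $v_{k_i}\in[b_i-\nu,b_i)$. This proves (4), with $0\le k_i\le n$ and $k_i>k_{i-1}$.

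**Step 4: the boundaries form a walk.** For $0\le i\le r$, let $\rho_i$ be the positive half-integer with $x_i\approx k_i-\rho_i$ and $x_{i+1}\approx k_i+\rho_i$.

If $\rho_i\ge5/2$, then $(x_i,x_{i+1})$ contains three consecutive unit voters and has windows longer than $2.49$. An entrant could win all three. So $\rho_i\in\{\frac12,\frac32\}$.

Since $x_0=-3/2$ and $k_0\ge0$, we get $k_0=0$ and $\rho_0=3/2$. Similarly, $k_r=n$ and $\rho_r=3/2$. For $1\le i\le r$, the payoff at $x_i$ is $k_i-k_{i-1}=\rho_{i-1}+\rho_i$, and this integer is at least 2 by (3). Thus $k_0,\dots,k_r$ is a walk.

**Step 5: the walk gives a solution.** By (4), the window of $x_i$ is longer than $p_{k_i}-p_{k_{i-1}}-\nu$. Since $\nu<\gamma/2$, a violation as in Lemma 5(b) would let some candidate win one more voter. So the walk is a $J$-walk.

The cell of $Z$ weighs $5/2$, so by (3) it holds one candidate. Hence $m=r+4$, and Lemma 5(a) gives $|J|=N/2$.

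By (4), $|x_{r+1}-s_{r+1}|\le2(r+1)\nu$. Since $x_{r+1}=n+3/2$, Lemma 5(a) also gives
$$\Big|\sum_{j\in J}a_j\Big|\le(5N+1)\nu<1/\Lambda.$$
The sum is an integer multiple of $1/\Lambda$, so it is zero. ∎

**Proof of hardness in Theorem 1.** If a solution exists, Proposition 6 gives an equilibrium under both conventions.

Suppose no solution exists. Since $W/(30m)<1/12$, Proposition 7 rules out a $\frac1{30m}$-equilibrium under both conventions.

Suppose also that in some profile nobody can gain more than 1%. Then every entrant gets less than $1.01\cdot2.41<5/2$. Every cell consists of its occupied point, of weight at most $5/2$, and two sides, each of which an entrant can win. So all payoffs are below $7.5$, and all regrets are below $0.075<1/12$. This contradicts Proposition 7.

Finally, double all weights, and translate and scale the positions to nonnegative integers. Every voter position now holds two or five unweighted voters, and the bit length is polynomial. ∎

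## 5. Hardness for nearly uniform densities

### Necessary conditions

Parts (a) and (b) of the next lemma are classical [3, 4]. Part (c) is the general form of the quartile condition known for four candidates [4, 5].

**Lemma 8.** Consider an equilibrium with $m\ge3$ and a positive density. Let $T$ be the lowest payoff, and let $x_1<\dots<x_q$ be the occupied points. Let $L_j$ and $R_j$ be the masses of the two sides of the cell of $x_j$.

(a) No entrant gets more than $T$. We have $L_j,R_j\le T$ and $W/(2m)\le T\le W/m$.

(b) Every point holds at most two candidates. If $x_j$ holds two, then $L_j=R_j=T$. Both $x_1$ and $x_q$ hold two.

(c) For every $j<q$, we have $R_j=L_{j+1}$.

*Proof.* The poorest candidate can copy any entrant, and entrants can approach $L_j$ and $R_j$. Together with $mT\le W=\sum_j(L_j+R_j)$, this gives (a).

If $x_j$ holds $k$ candidates, then $kT\le L_j+R_j\le2T$, and $T>0$. A lone extreme candidate gains by moving inward. This gives (b).

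For (c), put $\Delta_j=R_j-L_{j+1}$. A lone candidate at $x_j$ can approach the mass of either half of $[x_{j-1},x_{j+1}]$. Hence
$$2(L_j+R_j)\ge R_{j-1}+L_j+R_j+L_{j+1},$$
which says $\Delta_j\ge\Delta_{j-1}$. At a pair, (a) and (b) give $\Delta_{j-1}\le0\le\Delta_j$, wherever these terms are defined. So between consecutive pairs, the sequence $\Delta$ starts nonnegative, never decreases, and ends nonpositive. It is therefore zero. ∎

### The density

Let $w=1/20$. Fix any continuous function $\psi:(0,w)\to(0,\frac1{100}]$ with $\psi(w-t)=\psi(t)$. Put
$$\Psi(t)=\int_0^{\min(t,w)}\psi,\qquad h=\Psi(w)\le\tfrac1{2000}.$$

We start from density 1. A *bump* on an interval of length $w$ adds a translate of $\psi$ there. A *tooth centred at $p$* consists of bumps on $[p-w,p]$ and $[p,p+w]$. The *excess* of an interval is its mass minus its length.

Define
$$D=\tfrac53,\quad T_0=D+2h,\quad e_3=-\tfrac52,\quad e_2=e_3-D,\quad e_1=e_2-D,\quad e_0=e_1-T_0.$$
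On $I=[e_0,\,n-e_0]$, place:

- a tooth at each $p_k$, for $-2\le k\le n+2$;
- a bump on $[e_1,e_1+w]$, a tooth at $e_2$, and a bump on $[e_3-w,e_3]$;
- the mirror images of these last three under $x\mapsto n-x$.

Then $\mu[e_0,e_i]=iT_0$ for $i=1,2,3$. The density on $[e_0,\frac32]$ is the mirror image of the density on $[n-\frac32,\,n-e_0]$. Arguments about the left end therefore apply to the right end too.

Take $m=5N+8$. The total mass is $W=n+15+2h(n+11)$, so
$$2.39\le W/m\le2.41.\tag{5}$$

**Proposition 9.** If $J$ is a solution, this game has an equilibrium.

*Proof.* Put two candidates at each of $e_1$ and $n-e_1$. Put one at each of
$$-\tfrac52,\ s_0,\ \dots,\ s_{r+1},\ n+\tfrac52,$$
where the $s_i$ are the positions of the $J$-walk. By Lemma 5, this uses $m$ candidates and $s_{r+1}=n+3/2$. Paired candidates get $T_0<1.67$. Every other candidate has a window longer than $1.99$, and so gets more.

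*Entry.* An entrant left of $e_1$ gets at most $T_0$. On $[e_1,e_3]$ the density has period $D$, so every window there has mass exactly $T_0$. The right end is symmetric. All other entrant windows are shorter than $1.51$, and have mass less than $T_0$.

*The candidates at $s_0,\dots,s_{r+1}$.* Each has a window $(p_k,p_{k'})$ with excess $2h(k'-k)$. The only bumps between her neighbours belong to whole lattice teeth, and their centres satisfy (2). For $s_0$ and $s_{r+1}$ this holds because the centres are consecutive integers.

Any window $V$ available to her is open and has length $p_{k'}-p_k$. By (2), it contains at most $k'-k$ points of any translate of this set of centres. Its excess is therefore
$$\int_{-w}^{w}\psi(|t|)\,\#\{j:p_j+t\in V\}\,dt\le2h(k'-k).$$

*The candidate at $-5/2$.* Her window is $(e_2,-2)$. Sliding it right by $t<1/2$ gains excess $\Psi(t)$ and loses the same amount.

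Now slide it left by $t<D$. If $t\le D-w$, she gains excess $\Psi(t)$ and loses at least $\Psi(t)$. If $t>D-w$, she gains at most $2h$ and loses $2h$. The candidate at $n+5/2$ is symmetric. ∎

**Proposition 10.** If this game has an equilibrium, a solution exists.

*Proof.* We use Lemma 8 throughout. By part (c), the two halves of any interval between consecutive occupied points have equal excess. Call this *balance*.

**Step 1: $T=T_0$.** Let $x<x'$ be the two leftmost occupied points, with midpoint $b$. The masses to the left of $x$, $b$ and $x'$ are $T$, $2T$ and $3T$. Let $X_1$ and $X_2$ be the excesses of $[x,b]$ and $[b,x']$. Balance says $X_1=X_2$.

Put $\omega=w+h<0.051$. If we measure position by the mass to its left, the bumps at the left end occupy
$$[T_0,\,T_0+\omega],\qquad[2T_0-\omega,\,2T_0+\omega],\qquad[3T_0-\omega,\,3T_0].$$
The first lattice tooth begins at $3T_0+0.45$. By (5), $1.19\le T\le2.41$, and hence
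$$T<2T_0-\omega,\qquad T_0+\omega<2T<3T_0-\omega,\qquad 3T>2T_0+\omega.$$
We exclude four cases.

- *$T=T_0-\theta$ with $0<2\theta<\omega$.* Then $x<e_1$, while $b$ is interior to a bump. An entrant slightly right of $x$ gets more than $T$.
- *$T=T_0-\theta$ with $2\theta\ge\omega$.* Then $X_1=h$ and $X_2\ge2h$.
- *$T=T_0+\theta$ with $0<\theta\le0.15$.* Let $G(\sigma)$ be the excess in the first $\min(\sigma,\omega)$ units of mass of an interval carrying a bump. Then
$$X_1=2h-G(\theta)+G(2\theta)\ge2h>2h-G(2\theta)=X_2.$$
- *$T=T_0+\theta$ with $\theta>0.15$.* Then $X_1=2h$, so $b-x=T-2h>D+w$. An entrant in $(x,x')$ can cover $[e_2-w,e_3]$, which has excess $3h$. She gets more than $T$.

So $T=T_0$. The two leftmost occupied points are $e_1$ and $e_3=-5/2$.

**Step 2: the candidate at $-5/2$ is alone.** Otherwise, both halves of the interval from $-5/2$ to the next occupied point have mass $T_0$. Their common length then lies in $[1.65,1.67]$. The first half contains the teeth at $-2$ and $-1$, and the second meets only the tooth at 0. This contradicts balance.

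By symmetry, the two rightmost occupied points are $n+5/2$ and $n-e_1$, holding one and two candidates respectively.

**Step 3: every boundary is a lattice point.** Let $-5/2=y_0<\dots<y_q=n+5/2$ be the occupied points in this range. We show by induction, for $0\le i<q$, that $y_i$ holds one candidate and that $b=(y_i+y_{i+1})/2$ is some $p_k$.

By Step 1 and induction, the left end of the cell of $y_i$ is the centre of a tooth. By the drift bound, $y_i$ is within $0.002$ of a half-integer. If $i>0$ and $y_i$ held a pair, an entrant at $y_i-2w$ would get $T+h$. So $y_i$ holds one candidate.

Sliding her window left by $w$ gains excess $h$. Hence $[b-w,b]$ has excess at least $h$. Since $-5/2<b<n+5/2$, the end bumps cannot supply that much, so this interval meets a lattice tooth. Thus $|b-p_k|\le2w$ for some $k$.

Write $y_i\approx k-\rho$, with $\rho$ a positive half-integer. Then $y_{i+1}=2b-y_i$ is within $0.21$ of $k+\rho$. So the bumps in $(y_i,y_{i+1})$ are exactly those of the tooth at $p_k$ and of $\rho-\frac12$ whole teeth on each side of it. Balance forces $b=p_k$. Call $k$ a cut of radius $\rho$.

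**Step 4: the cuts form a walk.** Every radius is at most $3/2$, since each side of a cell has mass at most $T_0<2$. Two consecutive radii cannot both be $1/2$, since the candidate between them would get less than $1.1<T_0$.

The first cut is either $-2$, of radius $1/2$, or $-1$, of radius $3/2$. In the second case, the candidate at $-5/2$ could slide her window $(e_2,-1)$ right by $1+w$, gaining excess $3h$ and losing only $h$. So the first cut is $-2$. It follows that $y_1=-3/2$ and that the second cut is a wide cut at 0.

Symmetrically, the last cut is $n+2$, we have $y_{q-1}=n+3/2$, and the preceding cut is a wide cut at $n$. The cuts from 0 to $n$ therefore form a walk, and its positions $s_0,\dots,s_{r+1}$ are exactly $y_1,\dots,y_{q-1}$.

**Step 5: the walk gives a solution.** Suppose stability fails by $\delta>0$ for consecutive cuts $k<k'$. Then there are $k'-k+1$ consecutive tooth centres between that candidate's neighbours, with diameter $p_{k'}-p_k-\delta$. If she starts her window at the first of them, its excess is $2h(k'-k)+\Psi(\delta)$. This exceeds her present excess.

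So the walk is stable, and by Lemma 5 it is a $J$-walk. Counting candidates gives $m=r+8$, so $|J|=N/2$. Finally, $s_{r+1}=n+3/2$ gives $\sum_{j\in J}a_j=0$. ∎

**Proof of hardness in Theorem 2.** Apply Lemma 4 and Propositions 9 and 10, with $\psi$ a positive rational constant at most $\min(\eta,\frac1{100})$. The density then takes two values. Each breakpoint is a sum of a bounded number of rationals with polynomially bounded numerators and denominators, so it is such a rational too.

For continuous piecewise-linear densities, take $\psi$ to be a small tent function. For $C^k$ densities, take $\psi(t)=c\,t^{k+1}(w-t)^{k+1}$ with a small rational $c>0$. ∎

## 6. Membership in NP and proof of Theorem 3

We use standard facts about linear programming [14]. In an arrangement of polynomially many rational hyperplanes in $\mathbb R^m$, every nonempty face contains a rational point of polynomial bit length. For fixed $m$, there are polynomially many faces, and they can be listed with sample points in polynomial time.

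We count the endpoints of $I$ as voter positions of weight zero, or as breakpoints.

### Finite electorates

For a profile $s=(s_1,\dots,s_m)$, consider the signs of
$$s_i-s_j,\qquad s_i+s_j-2v,\qquad s_i-s_j-2(v-v'),$$
over all $i,j$, possibly equal, and all voter positions $v,v'$.

These signs determine every payoff, and every payoff from joining another candidate. By the description of windows in Section 2, they also determine each candidate's best payoff at a point not occupied by the others. All these payoffs are computable in polynomial time.

So under either convention, the equilibria form a union of faces of this arrangement. This proves membership in NP, which completes Theorem 1. Testing one point in each face proves Theorem 3(a) for finite electorates.

### Step densities

Consider sorted profiles $s_1\le\dots\le s_m$. Put $b_i=(s_i+s_{i+1})/2$, with $b_0=\min I$ and $b_m=\max I$. Let $\tilde u_i=\mu[b_{i-1},b_i]$.

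Let $\beta_i$ be the supremum of the payoffs available to candidate $i$. By Section 2, it is the largest of the following: the mass left of all other candidates, the mass right of them all, and the supremum of the window masses between consecutive ones. Define
$$\Phi(s)=\max_i(\beta_i-\tilde u_i).$$
This is a continuous function of $s$. If $\operatorname{reg}(s)$ denotes the largest regret, then
$$\operatorname{reg}(s)\le\Phi(s)\le3\operatorname{reg}(s).\tag{6}$$

To prove (6), consider the $k$ candidates at one point. They have a common value $\beta$ and a common payoff $u$, and $u$ is the average of their $\tilde u_i$. This gives the first inequality, and also the second when $k=1$.

For $k\ge2$, their values $\tilde u_i$ are $L,0,\dots,0,R$, where the side masses $L$ and $R$ are at most $\beta$. If $k=2$, then $(\beta-L)+(\beta-R)=2(\beta-u)$. If $k\ge3$, then $\beta-u\ge\beta/3$. Either way the second inequality follows.

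Now take the arrangement that compares all pairs of the points
$$z,\qquad \frac{s_i+s_j}2,\qquad z\pm\frac{s_j-s_i}2,$$
where $z$ ranges over the breakpoints and $i=j$ is allowed. The mass of a sliding window is piecewise linear in its location. Its supremum is therefore reached at an end of its range, or where one of its endpoints is a breakpoint. Consequently, on each face, and by continuity on its closure, $\Phi$ is the maximum of polynomially many explicit affine functions.

Minimizing $\Phi$ over one closed face is thus a linear program of polynomial size. Hence the global minimum of $\Phi$ is attained at a rational profile of polynomial bit length. Moreover, this minimum is either 0 or at least $2^{-\mathrm{poly}(\ell)}$, where $\ell$ is the input length.

By (6), an equilibrium exists exactly when the minimum is 0. This proves membership in NP, which completes Theorem 2. Solving one linear program per face completes Theorem 3(a).

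### Proof of Theorem 3(b)

By (6) and the lower bound on a nonzero minimum, we can choose $\varepsilon=2^{-\mathrm{poly}(\ell)}$ so that an instance without an equilibrium has no $4\varepsilon$-equilibrium. This also holds under the exclusive convention, because joining a candidate is never better than standing arbitrarily close to her.

If an equilibrium exists, continuity of $\Phi$ and (6) give an $\varepsilon$-equilibrium with distinct positions.

Running the supposed algorithm with this $\varepsilon$, and checking its output, would therefore decide the NP-complete problem of Theorem 2 in polynomial time. ∎

## 7. Open questions

Our reductions use a growing number of candidates, and the exponent in Theorem 3(a) grows with $m$. We do not know whether the problem is fixed-parameter tractable in $m$.

In Theorem 2, the breakpoints have small denominators but an exponentially large common denominator. The complexity of exact equilibrium for histograms with equal-width bins and small integer heights remains open.
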